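# EXTRA HEADS AND NEAREST HEADS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Poisson process on $\mathbb R^d$ or independent coin tosses on $\mathbb Z^d$, where $d\ge3$. An extra head scheme selects a point $X$ from which the configuration is seen to have its Palm law. The probability $h(r)$ that the ball of radius $r$ is empty is a lower bound for $\mathbf P(\|X\|>r)$. Holroyd and Peres found a randomized scheme with tail at most $Ch(r)^c$, and later constructions also leave the power $c$ unspecified. We construct a scheme for which $\mathbf P(\|X\|>r)/h(r)\to1$. It is nonrandomized whenever a nonrandomized scheme exists. For the Poisson process we also find the second term: the optimal tail is $h(r)+h(r+\sigma+o(1))$, where $\sigma$ is the radius of the ball of unit volume.

**1. Introduction.** Fix $d\ge3$. We treat two settings together. In the *continuum* setting, $\mathbb X=\mathbb R^d$, $\lambda$ is Lebesgue measure, and the *heads* are the points of a Poisson process of intensity $p=1$. In the *discrete* setting, $\mathbb X=\mathbb Z^d$, $\lambda$ is counting measure, and each element of $\mathbb X$ is a head with probability $p\in(0,1)$, independently of the others. Elements of $\mathbb X$ are *sites*, and the set of heads is the *configuration*. Its Palm version is obtained by putting a head at the origin. An *extra head scheme* is a random site $X$ such that the configuration translated by $-X$ has the law of the Palm version. It is *nonrandomized* if $X$ is a function of the configuration.

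Write $B(x,r)$ for the closed Euclidean ball, $\omega$ for the volume of $B(0,1)$, and $V(r)=\lambda(B(0,r))$. Let $D(x)$ be the distance from $x$ to the nearest head. Since $X$ must be a head,
$$\mathbf P(\|X\|>r)\ \ge\ h(r):=\mathbf P(D(0)>r)=e^{-\kappa V(r)},$$
where $\kappa=1$ in the continuum setting and $\kappa=-\log(1-p)$ in the discrete setting.

Extra head schemes exist by a theorem of Thorisson [13]. Holroyd and Peres [5] proved that nonrandomized ones exist in the continuum setting, and that they exist in the discrete setting exactly when $1/p$ is an integer. Using a theorem of Talagrand [12], they also obtained a randomized scheme with $\mathbf E\exp(C\|X\|^d)<\infty$ for some $C>0$. They asked for the optimal tail of a nonrandomized scheme. (In dimensions 1 and 2 every scheme has $\mathbf E\|X\|^{d/2}=\infty$; see [7, 4].)

After the work on gravitational allocation [2] and on optimal transport [6], Markó and Timár [8] reached a tail of order $\exp(-cr^d)$ without randomization in the continuum setting. Timár [15] obtained the same order for matchings of two Poisson processes, improving on his bound for fair coins [14]. Bounds of the form $h(r)^c$ have since been proved for perturbed lattices [3] and on nonamenable graphs [11]. None of these results identifies the constant in the exponent. We show that nothing need be lost, in the exponent or in front of it.

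**Theorem 1.** *In the continuum setting, let $\sigma=\omega^{-1/d}$. There is a nonrandomized extra head scheme such that, as $r\to\infty$,*
$$\mathbf P(\|X\|>r)=h(r)+h(r+\sigma+o(1)).$$
*In particular, $\mathbf P(\|X\|>r)\sim e^{-\omega r^d}$.*

**Theorem 2.** *In the discrete setting, there are $c=c(d,p)>0$ and an extra head scheme such that, for all large $r$,*
$$\mathbf P(\|X\|>r)\le h(r)\big(1+e^{-cr^{d-1}}\big).$$
*If $1/p$ is an integer, the scheme can be taken to be nonrandomized.*

The second terms are also optimal, even among randomized schemes.

**Proposition 3.** *In either setting, if $pV(t)\ge1$ and $r\ge t$, then every extra head scheme satisfies*
$$\mathbf P(\|X\|>r)\ge h(r)+(pV(t)-1)\,h(r+t).$$

Taking $t$ close to $\sigma$ shows that $\sigma$ cannot be increased in Theorem 1. Taking $t$ with $pV(t)\ge2$ shows that the error term in Theorem 2 is optimal up to the value of $c$.

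**Corollary 4.** *Let $X$ be as in Theorem 1 or 2. For every nondecreasing $f\ge0$, we have $\mathbf Ef(\|X\|)<\infty$ if and only if $\mathbf Ef(D(0))<\infty$. In particular, $\mathbf E\exp(C\|X\|^d)$ is finite for all $C<\kappa\omega$, whereas it is infinite for every scheme when $C>\kappa\omega$.*

We construct a slowly varying random radius $\rho$, with a much lighter tail than $D$, and allow each site $x$ to use the heads within distance $\max\{D(x),\rho(x)\}$. The main step is to show that Hall's marriage condition holds globally as soon as certain local obstructions are absent, with no loss in the radius. The Brunn–Minkowski inequality then shows that every obstruction is much less likely than an empty ball.

Several ingredients come from earlier work. Hall's condition with random radii is used in [3, 11], and a Lipschitz envelope of such radii appears in [3]. Sodin and Tsirelson [10] bound transport distances by means of vector fields, and our field is the gravitational field of [2]. That the longest edge of an optimal matching has the order of the largest hole when $d\ge3$ is due to Shor and Yukich [9]. For the last assertion of Theorem 2 we follow Timár [15] in applying a theorem of Bowen, Kun and Sabok [1].

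Section 2 proves Proposition 3. Section 3 defines $\rho$, and Section 4 verifies Hall's condition. Sections 5 and 6 construct the schemes and deduce Theorems 1 and 2 and Corollary 4. Section 7 estimates the tail of $\rho$.

**2. Lower bounds.**

*Proof of Proposition 3.* Call a head $y$ *isolated* if it is the only head in $B(y,r+t)$. Let $q\ge h(r+t)$ be the Palm probability that the origin is isolated, and let $\mathcal G$ be the event that $B(0,t)$ contains an isolated head. There is at most one such head, so $\mathbf P(\mathcal G)=pV(t)q$. On $\mathcal G$, that head is the only one in $B(0,r)$. Hence
$$\mathbf P(\mathcal G,\ \|X\|\le r)\le\mathbf P(X\text{ is isolated})=q.$$
Thus $\mathbf P(\mathcal G,\|X\|>r)\ge(pV(t)-1)q$. The event $\{D(0)>r\}$ is disjoint from $\mathcal G$, and it also forces $\|X\|>r$. ∎

**3. Obstructions.** Let $\nu$ be the measure giving mass $1/p$ to each head, and put $\xi=\nu-\lambda$. We regard all of these as measures on $\mathbb R^d$. We write $\mathcal L$ for Lebesgue measure, $|W|$ for cardinality, and $W^r=\{y\in\mathbb R^d:\operatorname{dist}(y,W)\le r\}$. An object is *equivariant* if it is a measurable function of the configuration that commutes with translations by $\mathbb X$. Positive constants $c,C$ depend only on $d$ and $p$.

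For $n$ a power of 2, let
$$\varphi_n(y)=(d\omega)^{-1}\big(\|y\|^{-d}-n^{-d}\big)\,y\,\mathbf 1[0<\|y\|\le n],\qquad F_n=\varphi_n*\xi .$$
Let $F(y)=\lim_nF_n(y)$ where the limit exists, and $F(y)=0$ elsewhere. The field $F$ is equivariant.

**Lemma 5.** *We have $\mathbf E\int_Q\|F_n\|\le C$ for all $n$ and all unit cubes $Q$. Almost surely, $F_n\to F$ in $L^1_{\rm loc}$, and every compactly supported Lipschitz function $g$ satisfies*
$$\xi(g)=-\int F\cdot\nabla g\,d\mathcal L.\tag{1}$$

*Proof.* The function $\varphi_{2n}-\varphi_n$ is bounded by $Cn^{1-d}$ and supported in $B(0,2n)$. A variance computation gives $\mathbf E\|F_{2n}(y)-F_n(y)\|\le Cn^{1-d/2}$, which is summable over powers of 2. Since $\varphi_1$ is integrable, the first two assertions follow.

The divergence of $\varphi_n$ is $\delta_0$ minus the uniform probability measure on $B(0,n)$. Therefore $\operatorname{div}F_n=\xi-\xi(B(\cdot,n))/(\omega n^d)$. The last term has expected absolute value at most $Cn^{-d/2}$, so it tends to 0 in $L^1_{\rm loc}$ almost surely. ∎

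We now fix the constants. Let $\varepsilon=\omega\,400^{-d}/24$. Let $m\ge d$ and $L$ be large integers, to be chosen in Section 7 in terms of $d$ and $p$. Put
$$K=200m,\qquad\gamma=\frac1{200K},$$
and take $r_0\ge\max\{200\sqrt d,\ L\sqrt d+2\}$ with $12\varepsilon r_0^d\ge1$.

For $r\ge r_0$, an *$r$-obstruction* is a nonempty compact set $W\subset\mathbb R^d$ of one of the following types.

(a) $W\subset\mathbb X$, $\lambda(W)>1$ and $\nu(W^r)<\lambda(W)+1$.

(b) $W$ consists of heads, and $\lambda(W^r)<\nu(W)+1$.

(c) $|W|\le m$ and $\int_{W^r}\|F\|\,d\mathcal L>\varepsilon mr^{d+1}$.

(d) In the discrete setting only: $W$ consists of two sites at distance at least $L$, and $\nu(W^{r-2})=0$.

Type (d) is needed only in Section 6. For $x\in\mathbb R^d$, let $\rho(x)$ be the supremum of $r_0$ and all the numbers $r-\gamma\|x-y\|$ for which the open ball of radius $Kr$ about $y$ contains an $r$-obstruction.

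An $r$-obstruction is also an $r'$-obstruction for all $r'>r$ close enough to $r$. In type (a) in the continuum we may enlarge $W$ slightly to a finite union of rational cubes, and in type (c) we may move its points to rational ones. So the supremum can be taken over a countable family, and $\rho$ is measurable and equivariant.

**Proposition 6.** *For suitable $m$ and $L$, and all large $r$,*
$$\mathbf P(\rho(0)>r)\le h(r)e^{-cr^{d-1}}.$$
*In the continuum setting, moreover, $\mathbf P(\rho(0)>r)\le h(r+\sigma-o(1))$.*

The proof is in Section 7. It follows that $\rho$ is almost surely finite and $\gamma$-Lipschitz. We work from now on with the translation-invariant set of configurations for which this and the almost sure conclusions of Lemma 5 hold. Then
$$|\rho(y)-\rho(x)|\le\rho(x)/100\quad\text{whenever }\|y-x\|\le2K\rho(x),\tag{2}$$
and
$$\text{if }r\ge\rho(x),\text{ the open ball of radius }Kr\text{ about }x\text{ contains no }r\text{-obstruction.}\tag{3}$$
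For a site $x$, applying (3) and (a) to $W=B(x,\sqrt d)\cap\mathbb X$ gives $D(x)\le\rho(x)+\sqrt d$. Hence
$$R(x):=\max\{D(x),\rho(x)\}\le1.01\rho(x).\tag{4}$$

**4. Hall's condition.** For a site $x$, let $N(x)$ be the set of heads in $B(x,R(x))$. It is finite and nonempty. For bounded Borel $A\subset\mathbb X$, put
$$N(A)=\bigcup_{x\in A}N(x),\qquad\Delta(A)=\nu(N(A))-\lambda(A).$$
We shall bound $\Delta(A)$ below in terms of the size of the boundary of $A$, measured at the local scale $\rho$.

Choose a maximal set of points $z\in\mathbb R^d$, called *nodes*, such that the balls $B_z=B(z,\rho(z)/100)$ are disjoint. This choice need not be equivariant. By maximality, every point is within distance $\rho(z)/40$ of some node $z$. For compact $A\subset\mathbb X$, define
$$f_A(y)=\frac{\operatorname{dist}(y,A)}{\rho(y)},\qquad\partial A=\{\text{nodes }z:\ 0.1\le f_A(z)\le0.2\}.$$
The set $\partial A$ is finite. From (2) and (4) we obtain two facts:
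$$\text{if }f_A(y)=0.15,\text{ then }\|y-z\|\le\rho(z)/40\text{ for some }z\in\partial A;\tag{5}$$
$$\text{every head }y\text{ with }f_A(y)\le1/2\text{ belongs to }N(A).\tag{6}$$
Let $\beta=\min\{1,\ p^{-1}-1\}$, so that $\beta=0$ in the continuum setting.

**Theorem 7.** *Every compact $A\subset\mathbb X$ satisfies $\Delta(A)\ge\beta|\partial A|/m$.*

Call $z\in\partial A$ *sparse* if $B(z,K\rho(z)/10)$ contains fewer than $m$ elements of $\partial A$.

**Lemma 8.** *If $\partial A$ has no sparse node, then $\Delta(A)\ge|\partial A|$.*

**Lemma 9.** *If $\partial A$ has a sparse node, then there is a compact $A'\subset\mathbb X$ with*
$$|\partial A|-m\le|\partial A'|<|\partial A|\qquad\text{and}\qquad\Delta(A)\ge\Delta(A')+\beta.$$

*Proof of Theorem 7.* Apply induction on $|\partial A|$, using Lemmas 8 and 9. ∎

*Proof of Lemma 8.* We may assume that $A\ne\varnothing$. Let $g=\min\{1,(2-4f_A)_+\}$. This function is Lipschitz and compactly supported, and $\|\nabla g\|\le5/\rho$ almost everywhere. By (6), $\nu(g)\le\nu(N(A))$. The function $g$ equals 1 on $A$ and on the balls $B_z$, $z\in\partial A$, and these sets are pairwise disjoint. So (1) gives
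$$\Delta(A)\ge\lambda(g)-\lambda(A)+\xi(g)\ge\sum_{z\in\partial A}\lambda(B_z)-\int\|F\|\,\|\nabla g\|\,d\mathcal L.\tag{7}$$
If $1/4\le f_A(y)\le1/2$, then the segment from $y$ to a nearest point of $A$ contains a point where $f_A=0.15$. By (5), it follows that $\nabla g$ vanishes almost everywhere outside $\bigcup_{z\in\partial A}B(z,\rho(z))$.

Choose a maximal family of nodes $z_j\in\partial A$ for which the balls $B(z_j,K\rho(z_j)/10)$ are disjoint. Every node of $\partial A$ lies in some $B(z_j,K\rho(z_j)/4)$. We can therefore partition $\partial A$ into sets $G_j$ with
$$\partial A\cap B(z_j,K\rho(z_j)/10)\subset G_j\subset B(z_j,K\rho(z_j)/4).$$
Since $z_j$ is not sparse, $|G_j|\ge m$.

Fix $j$, and write $G=G_j$ and $r=1.01\rho(z_j)$. By (2), the set $G^r$ contains $B(z,\rho(z))$ for each $z\in G$, and $\|\nabla g\|\le6/r$ on $G^r$. Split $G$ into at most $2|G|/m$ sets of size at most $m$. By (3), none of them is an $r$-obstruction of type (c). Hence
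$$\int_{G^r}\|F\|\,\|\nabla g\|\,d\mathcal L\le12\varepsilon r^d|G|.$$
On the other hand, each $z\in G$ has $\lambda(B_z)\ge\omega(\rho(z)/200)^d\ge24\varepsilon r^d$. The net contribution of $G$ to (7) is thus at least $12\varepsilon r^d|G|\ge|G|$. Now sum over $j$. ∎

*Proof of Lemma 9.* Let $z$ be sparse, and put $r=\rho(z)$. Since $Kr/10=20mr$, there is $t\in[0,20(m-1)r]$ such that the shell $\{y:t<\|y-z\|\le t+20r\}$ contains no node of $\partial A$. Define
$$\Sigma=\{y:t+r\le\|y-z\|\le t+19r\},\qquad U=B(z,t+10r),\qquad r_*=\min_U\rho .$$
By (2), $0.99r\le r_*\le r$. The diameter of $U$ is at most $Kr/5$, so by (3) the ball $U$ contains no $r_*$-obstruction. Also, since $\rho\le1.01r$ on $U$ and $\rho$ is $\gamma$-Lipschitz,
$$\text{if }x\in U\text{ and }\|x-y\|\ge9r,\text{ then }\|x-y\|>5\max\{\rho(x),\rho(y)\}.\tag{8}$$
We shall construct $A'$ with $\partial A'=\partial A\setminus U$. This removes $z$, and removes fewer than $m$ nodes in all.

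By (5), $f_A\ne0.15$ on $\Sigma$. Since $\Sigma$ is connected, there are two cases.

*Case 1: $f_A>0.15$ on $\Sigma$.* Then $A$ misses $\Sigma$. Put $A_1=A\cap U$ and $A'=A\setminus U$. Both sets are compact. We have $A_1\subset B(z,t+r)$, and $A_1\neq\varnothing$ because $f_A(z)\le0.2$. By (8), $f_{A_1}>0.2$ outside $U$ and $f_{A'}>0.2$ in $U$. Since $f_A=\min\{f_{A_1},f_{A'}\}$, this gives $\partial A'=\partial A\setminus U$.

By (4) and (8), $N(A_1)$ lies in $U$ and $N(A')$ misses $U$. So $\Delta(A)=\Delta(A')+\Delta(A_1)$. If $\lambda(A_1)\le1$, then $\Delta(A_1)\ge p^{-1}-1$, because $N(A_1)$ is nonempty. If $\lambda(A_1)>1$, then $\nu(N(A_1))\ge\nu(A_1^{r_*})\ge\lambda(A_1)+1$, because $A_1$ is not an $r_*$-obstruction of type (a). In both cases $\Delta(A_1)\ge\beta$.

*Case 2: $f_A<0.15$ on $\Sigma$.* Put $A'=A\cup(U\cap\mathbb X)$. Nodes in $U$ are within distance $2\sqrt d$ of $A'$, so they have $f_{A'}<0.1$. Nodes in $\Sigma$ are not in $\partial A$, so they have $f_{A'}\le f_A<0.1$. By (8), each remaining node belongs to $\partial A'$ if and only if it belongs to $\partial A$. So again $\partial A'=\partial A\setminus U$.

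Let $W=N(A')\setminus N(A)$, so that
$$\Delta(A)-\Delta(A')=\lambda(A'\setminus A)-\nu(W).$$
If $W$ is empty, this is at least $\lambda(B_z)\ge1$. Suppose that $W$ is nonempty. By (4), $W\subset B(z,t+12r)$, and by (6), $W$ misses $\Sigma$. Thus $W\subset B(z,t+r)$, and so $W^{r_*}\subset U$. Every $x\in A\cap U$ has $R(x)\ge r_*$, while $W$ misses $N(A)$. Therefore $W^{r_*}$ misses $A$. Since $W$ is not an $r_*$-obstruction of type (b),
$$\lambda(A'\setminus A)\ge\lambda(W^{r_*})\ge\nu(W)+1.$$
Hence $\Delta(A)\ge\Delta(A')+1$. ∎

**5. Transports and allocations.** This section and the next prove the following.

**Theorem 10.** *In either setting there is an extra head scheme with $\|X\|\le R(0)$ almost surely. If $1/p$ is an integer (in particular, in the continuum setting), it can be taken to be nonrandomized.*

*Proof of Theorems 1 and 2.* The scheme of Theorem 10 satisfies $\mathbf P(\|X\|>r)\le h(r)+\mathbf P(\rho(0)>r)$. The upper bounds now follow from Proposition 6. The lower bound in Theorem 1 is Proposition 3 with $t=\sigma+1/r$. ∎

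*Proof of Corollary 4.* We have $h(r)\le\mathbf P(\|X\|>r)\le Ch(r)$ for all $r\ge0$, and $V(r)\sim\omega r^d$. ∎

We use two results of Holroyd and Peres [5, Theorems 10 and 13].

(i) In the discrete setting, let $\Theta(x,y)\ge0$ be equivariant, with $\sum_y\Theta(x,y)=1$ and $\sum_x\Theta(x,y)=\nu(\{y\})$ almost surely. Then a site $X$ whose conditional law given the configuration is $\Theta(0,\cdot)$ is an extra head scheme.

(ii) In the continuum setting, let $\Psi$ be an equivariant map from sites to heads, with $\lambda(\Psi^{-1}(y))=1$ for every head $y$ almost surely. Then $\Psi(0)$ is a nonrandomized extra head scheme.

Partition $\mathbb X$ into *blocks*. In the discrete setting the blocks are single sites. In the continuum setting they are the nonempty sets of the form $\{x:N(x)=S\}$. Join a block $a$ to each head in $N(a)$. By (4) and the Lipschitz property of $\rho$, the blocks are bounded, each bounded set meets finitely many of them, and the resulting bipartite graph is locally finite.

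**Lemma 11.** *Let $w\ge0$ be an equivariant weight on blocks, and let $0\le w'\le1/p$ be an equivariant weight on heads. Suppose that almost surely every finite set of blocks has total weight at most that of its set of neighbors. Then there is an equivariant function $\theta\ge0$ on the edges such that, almost surely, for all $a$ and $y$,*
$$\sum_y\theta(a,y)=w(a),\qquad\sum_a\theta(a,y)\le w'(y).\tag{9}$$

*Proof.* This is an averaging argument of a standard kind; compare [1, Section 2]. For $u\in\mathbb X$ and $n\ge1$, keep only the blocks that meet $B(u,n)$. By the max-flow min-cut theorem, the resulting finite system (9) has a nonnegative solution. Let $\theta_{u,n}$ be the solution of least Euclidean norm, extended by zero, and put
$$\theta_n(a,y)=\frac1{V(n)}\int_{B(y,n)}\theta_{u,n}(a,y)\,\lambda(du).$$
Then $\theta_n$ is equivariant and $\sum_a\theta_n(a,y)\le w'(y)$. If $x\in a$ and $n>R(x)$, then $\sum_y\theta_n(a,y)$ lies between the two numbers $w(a)V(n\pm R(x))/V(n)$. So this sum tends to $w(a)$.

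An equivariant function on edges is determined by its values on the edges at a head at the origin. Regard $\theta_n$ as a function of a configuration with a head at the origin together with one such edge. Give this space a probability measure equivalent to the product of the Palm law and counting measure. Since $0\le\theta_n\le1/p$, weak compactness in $L^2$ and Mazur's lemma provide convex combinations $\bar\theta_n$ of $\theta_n,\theta_{n+1},\dots$ that converge almost everywhere. By the Palm formula, almost surely $\bar\theta_n$ converges on every edge. All the sums in (9) are finite, so the limit satisfies (9). ∎

*Proof of Theorem 10, apart from discrete nonrandomized schemes.* By Theorem 7 and inner regularity, $\Delta(A)\ge0$ for every bounded Borel $A\subset\mathbb X$. So Lemma 11 applies with $w(a)=\lambda(a)$ and $w'=1/p$.

In the discrete setting take $\Theta=\theta$, extended by zero. Translation invariance gives the mass transport identity
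$$\mathbf E\sum_x\Theta(x,0)=\mathbf E\sum_y\Theta(0,y)=1=\mathbf E\,\nu(\{0\}).\tag{10}$$
The inequalities in (9) are therefore equalities almost surely, and (i) applies.

In the continuum setting, list the heads in $N(a)$ in lexicographic order as $y_1,\dots,y_k$. For $x\in a$, let $\Psi(x)=y_i$, where $i$ is the least index with
$$\lambda\{x'\in a:x'_1\le x_1\}\le\theta(a,y_1)+\dots+\theta(a,y_i).$$
This cuts $a$ into slices of volumes $\theta(a,y_i)$. The map $\Psi$ is equivariant, $\Psi(x)\in N(x)$ for every $x$, and each head receives volume at most 1. Mass transport between the unit cubes of the integer grid shows, as in (10), that the expected volume received by the heads in a unit cube is 1. This is also the expected number of heads in the cube. So almost surely every head receives volume exactly 1, and (ii) applies. ∎

*Remark.* By (2) and (4), the cell of $\Psi$ containing the origin has diameter at most $3\rho(0)$. Its diameter therefore has a tail of order at most $\exp(-cr^d)$, as in [8].

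**6. Discrete allocations.** Let $\mathbb X=\mathbb Z^d$ and $1/p=k\in\{2,3,\dots\}$, so that $\beta=1$. Let $\mathcal H$ be the bipartite graph that joins each site $x$ to the heads in $N(x)$. A head and the site at which it stands are different vertices of $\mathcal H$.

A *graphing* is a locally countable, measure-preserving Borel graph on a standard probability space. It is *hyperfinite* if, off a null set, its connectedness relation is an increasing union of finite Borel equivalence relations. We need the following.

**Theorem 12** (Bowen, Kun and Sabok [1, Theorem 1.1]). *If a hyperfinite one-ended bipartite graphing has a measurable fractional perfect matching that is positive on every edge, then it has a measurable perfect matching (almost everywhere).*

The next two lemmas supply the hypotheses.

**Lemma 13.** *There is a function $\Theta$ as in* (i) *that is almost surely positive exactly on the edges of $\mathcal H$.*

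*Proof.* Reserve mass $\eta(x,y)=\delta\rho(x)^{-d}/|N(x)|$ on each edge, and put $\eta=0$ elsewhere. By (2), the sum of $\rho(x)^{-d}$ over the sites $x\in B(z,4\rho(z))$ is at most $C$, for every $z\in\mathbb R^d$. So for a small constant $\delta>0$ the weights
$$w(x)=1-\sum_y\eta(x,y),\qquad w'(y)=k-\sum_x\eta(x,y)$$
are nonnegative. For a finite set of sites $A$,
$$w'(N(A))-w(A)=\Delta(A)-\sum_{x\notin A}\ \sum_{y\in N(A)}\eta(x,y).\tag{11}$$
We claim that this is nonnegative. We may assume that $A$ contains every $x$ with $N(x)\subset N(A)$, since adding these finitely many sites can only decrease the left side.

Suppose that $x\notin A$ contributes to the double sum. Then $x$ shares a head with some $x'\in A$, and there is also a head $y'\in N(x)\setminus N(A)$. Both $x'$ and $y'$ lie in $B(x,3\rho(x))$. We have $f_A(x')=0$, and $f_A(y')>1/2$ by (6). Applying (5) on the segment between them shows that $x\in B(z,4\rho(z))$ for some $z\in\partial A$. The double sum is thus at most $C\delta|\partial A|$. For small $\delta$, Theorem 7 proves the claim.

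Now apply Lemma 11 and put $\Theta=\theta+\eta$. By (10), every head receives mass exactly $k$. ∎

**Lemma 14.** *The graph $\mathcal H$ is connected and has one end.*

*Proof.* Fix a site $x$. Let $r=\rho(x)$, $H=x+[-3r,3r]^d$ and $r_*=\min_H\rho$. Call a site $u\in H$ *deep* if $D(u)>r_*-2$. By (3), the cube $H$ contains no $r_*$-obstruction of type (d). So if $u_0$ is deep, all deep sites lie in $H'=u_0+[-L,L]^d$, and $H'$ contains no head. If there is no deep site, put $H'=\varnothing$.

The sites of $H\setminus H'$ are connected by lattice steps. If $u,u'$ are lattice neighbors in this set, then a head nearest to $u$ belongs to $N(u)\cap N(u')$. Next, let $x'$ be $x$ or a lattice neighbor of $x$, and let $y$ be a head nearest to $x'$. By (4), $y$ stands at a site of $H\setminus H'$, and this site shares the head $y$ with $x'$. It follows that $x$ is joined to each of its lattice neighbors by a path of $\mathcal H$ lying in $B(x,4\sqrt d\,\rho(x))$.

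Each head is adjacent to its own site, so $\mathcal H$ is connected. Since $\rho(x)\le\rho(0)+\gamma\|x\|$ and $4\sqrt d\,\gamma<1/2$, the paths just constructed avoid any given finite set once $\|x\|$ is large. The complement of a cube in $\mathbb Z^d$ is connected. Hence deleting a finite set from $\mathcal H$ leaves all but finitely many vertices in one component. ∎

*Proof of Theorem 10, concluded.* Replace each head in $\mathcal H$ by $k$ copies. The new graph is still connected and one-ended, and $\Theta/k$ is a positive fractional perfect matching of it.

Form a graphing as follows. Its vertices are the pairs $(\zeta,i)$, where $\zeta$ is a configuration and either $i=0$, or $1\le i\le k$ and $\zeta$ has a head at the origin. The measure is the normalized product of the law of $\zeta$ and counting measure. Join $(\zeta-x,0)$ to $(\zeta-y,i)$, for $1\le i\le k$, whenever $y\in N(x)$ in the configuration $\zeta$.

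Translations act freely almost surely, so the components are copies of the graph above. The graphing is hyperfinite because $\mathbb Z^d$ is amenable. Theorem 12 now gives an equivariant map $\Phi$ with $\Phi(x)\in N(x)$, under which every head has exactly $k$ preimages. By (i) with $\Theta(x,y)=\mathbf 1[\Phi(x)=y]$, the site $X=\Phi(0)$ is a nonrandomized extra head scheme. ∎

**7. Tail behavior.** It remains to prove Proposition 6. We begin with three lemmas. For $0<a\le v$, put
$$I(a,v)=\int_a^v\frac{t-a}t\,dt=v-a\log\frac{ev}a,\qquad J(a,v)=\int_a^v\frac{v-t}t\,dt=v\log\frac v{ea}+a .$$
Both functions are homogeneous of degree 1, and $I$ is increasing in $v$. Also $J\ge I$, because $1/t$ is decreasing.

**Lemma 15.** *Let $S$ be a bounded Borel set and let $0<a\le v$. If $\lambda(S)\ge v$, then $\mathbf P(\nu(S)\le a)\le e^{-\kappa I(a,v)}$. If $\lambda(S)=a$, then $\mathbf P(\nu(S)\ge v)\le e^{-\kappa J(a,v)}$. Moreover, for $u,r>0$,*
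$$I\big(u^d,(u+r)^d\big)\ge r^d+dur^{d-1},\qquad J\big(u^d,(u+r)^d\big)\ge2r^d.\tag{12}$$

*Proof.* In the continuum setting the first two assertions are the Chernoff bounds, with rate function $\Lambda_0(t)=t\log t-t+1$. In the discrete setting the rate function is
$$\Lambda(t)=pt\log t+(1-pt)\log\frac{1-pt}{1-p},\qquad0\le t\le1/p,$$
so it suffices to show that $\psi=\Lambda-\kappa\Lambda_0\ge0$. We have $\psi(0)=\psi(1)=\psi'(1)=0$. The function $t\psi''(t)=p/(1-pt)-\kappa$ is increasing, and it changes sign at some $t_1\in(0,1)$, because $p<\kappa<p/(1-p)$. Thus $\psi\ge0$ on $[t_1,1/p]$ by convexity, and then on $[0,t_1]$ by concavity.

Using $\log(1+r/u)\le r/u$, we obtain
$$I\big(u^d,(u+r)^d\big)\ge(u+r)^d-u^d-du^{d-1}r\ge r^d+dur^{d-1},$$
where the last step needs $d\ge3$. If $u\ge r/e$, this gives $J\ge I\ge2r^d$. If $u<r/e$, then $(u+r)^d/u^d\ge e^3$, so $J\ge2(u+r)^d$. ∎

**Lemma 16.** *For sites $x,x'$,*
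$$\lambda\big(B(x,r)\cup B(x',r)\big)\ge V(r)\Big(1+\tfrac13\min\{\|x-x'\|/r,\,1\}\Big).$$

*Proof.* Assume $y=x'-x\neq0$, and let $n=\lfloor2r/\|y\|\rfloor+1$. The ball $B(x+ny,r)$ misses $B(x,r)$, so it is covered by $n$ translates of $B(x',r)\setminus B(x,r)$ by multiples of $y$. Finally, $n\le3\max\{r/\|y\|,1\}$. ∎

**Lemma 17.** *There is $c_1=c_1(d,p)>0$, not depending on $m$, such that for all large $r$ and every union $E$ of $m$ balls of radius $2r$,*
$$\mathbf P\Big(\int_E\|F\|\,d\mathcal L>\varepsilon mr^{d+1}\Big)\le\exp\big(-c_1m^{1-2/d}r^d\big).$$

*Proof.* Constants in this proof do not depend on $m$ or $n$. By Lemma 5, it suffices to prove the bound for $Z=\int_E\|F_n\|\,d\mathcal L$. Put $b=mr^d$ and $E'=E^{\sqrt d}$. Then $\mathcal L(E')\le Cb$ and $\mathbf EZ\le Cb$.

Let $\phi(y)=\int_{E'}\|y-y'\|^{1-d}dy'$. Comparison with a ball of the same volume gives $\phi\le Cb^{1/d}$. By scaling and $d\ge3$, we have $\int\|y-y'\|^{1-d}\|y-y''\|^{1-d}dy=C\|y'-y''\|^{2-d}$. The same comparison therefore gives $\int\phi^2\le Cb^{1+2/d}$.

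The variable $Z$ is a function of the independent restrictions of $\nu$ to finitely many cubes $Q_z=z+[0,1)^d$, $z\in\mathbb Z^d$. Put $\phi_z=\inf_{Q_z}\phi$. Since $\|\varphi_n(y)\|\le C\|y\|^{1-d}$, adding or removing a head in $Q_z$ changes $Z$ by at most $C\phi_z$. When the cubes are revealed one at a time, the martingale differences of $Z$ thus satisfy $|M_z|\le C\phi_z(\nu(Q_z)+1)$.

The variable $\nu(Q_z)$ is independent of the earlier cubes and has all exponential moments. For $0\le s\le b^{-1/d}$, the inequality $e^x\le1+x+x^2e^{|x|}$ then bounds the conditional expectation of $e^{sM_z}$ by $\exp(Cs^2\phi_z^2)$. Since $\sum_z\phi_z^2\le\int\phi^2$, and $\mathbf EZ\le\varepsilon br/2$ for large $r$,
$$\mathbf P(Z>\varepsilon br)\le\exp\big(-s\varepsilon br/2+Cs^2b^{1+2/d}\big).$$
Take $s=c\,rb^{-2/d}=c\,(mb)^{-1/d}$ with $c$ small, and note that $r^2b^{1-2/d}=m^{1-2/d}r^d$. ∎

*Proof of Proposition 6.* Fix $m\ge d$ with $c_1m^{1-2/d}\ge2\kappa\omega$. Let $U_r=B(0,(2K+1/\gamma)r)$, and let $\pi(r)$ be the probability that $U_r$ contains an $s$-obstruction for some $s\in[r,r+1]$.

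If $\rho(0)>r\ge r_0$, then for some $y$ and $s$ with $s-\gamma\|y\|>r$ there is an $s$-obstruction in $B(y,Ks)$. This ball lies in $U_{r+j}$, where $j=\lfloor s-r\rfloor$. Hence
$$\mathbf P(\rho(0)>r)\le\sum_{j\ge0}\pi(r+j).$$
It is therefore enough to prove both bounds with $\pi(r)$ in place of $\mathbf P(\rho(0)>r)$. Below, $r$ is large and $W\subset U_r$ is an $s$-obstruction with $s\in[r,r+1]$. Recall that $V(r)=\omega r^d+O(r^{d-1})$.

*Step 1: type* (c). The set $W^s$ lies in a union of $m$ balls of radius $2r$ with centers in $\mathbb Z^d\cap U_{2r}$. There are at most $r^C$ such unions. By Lemma 17, this type contributes at most $h(r)e^{-cr^d}$ to $\pi(r)$.

*Step 2: type* (d). By Lemma 16, this type contributes at most $r^C\exp\{-\kappa V(r-2)(1+L/(3r))\}$. We have $V(r)-V(r-2)=O(r^{d-1})$, so we can fix $L$ for which this is at most $h(r)e^{-cr^{d-1}}$.

*Step 3: type* (b), *and large sets of type* (a). Let $\ell=\lceil\sqrt r\,\rceil$, and let $\widetilde W$ be the union of those cubes $\ell(z+[0,1)^d)$, $z\in\mathbb Z^d$, that meet $W$. There are at most $\exp(Cr^{d/2})$ possibilities for $\widetilde W$. Define $u$ by $\lambda(\widetilde W)=\mathcal L(\widetilde W)=\omega u^d$, and put
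$$S=\widetilde W^{\,r-\ell\sqrt d}\subset W^r,\qquad r'=r-(\ell+1)\sqrt d-1\sim r.$$
In both settings $\lambda(S)\ge\mathcal L(\widetilde W^{\,r'+1})$. The Brunn–Minkowski inequality therefore gives
$$\lambda(S)\ge\omega(u+1+r')^d.$$

If $W$ has type (b), then $\nu(\widetilde W)\ge\nu(W)>\lambda(S)-1\ge\omega(u+r')^d$. For a given $\widetilde W$, Lemma 15 bounds the probability of this by $\exp(-2\kappa\omega r'^d)$.

Let $\alpha=\alpha(d)\in(0,1)$ be a small constant, to be chosen in Step 4. If $W$ has type (a) and $\lambda(W)>\alpha r^d$, then $u\ge(\alpha/\omega)^{1/d}r$, and $\nu(S)<\omega u^d+1\le\omega(u+1)^d$. For a given $\widetilde W$, Lemma 15 bounds the probability of this by $\exp\{-\kappa\omega(r'^d+dur'^{d-1})\}$.

Summing over $\widetilde W$, these two cases contribute at most $h(r)e^{-cr^d}$.

*Step 4: small sets of type* (a). Suppose that $1<\lambda(W)\le\alpha r^d$, and let $t$ be the diameter of $W$. Then $t\ge1$, $\lambda(W)\le(2t)^d$ and $\nu(W^r)<2\lambda(W)$. Take two points of $W$ at distance $t$. In the discrete setting, call them $x,x'$ and let $\tilde r=r$. In the continuum setting, let $x,x'$ be nearest points to them in $r^{-1}\mathbb Z^d$, and let $\tilde r=r-\sqrt d/r$. In both cases $\|x-x'\|\ge t/2$ and
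$$S:=B(x,\tilde r)\cup B(x',\tilde r)\subset W^r,$$
and there are at most $r^C$ possibilities for the pair $x,x'$.

Put $\tau=\min\{\|x-x'\|/r,1\}\ge1/(2r)$. Lemma 16 and the bounds on $\lambda(W)$ give
$$\lambda(S)\ge v:=V(r)+\tfrac14\omega\tau r^d,\qquad\nu(S)\le a:=2\min\{(4\tau)^d,\alpha\}\,r^d .$$
(In the continuum setting, replacing $r$ by $\tilde r$ costs only $O(r^{d-2})$ in volume.) For small $\alpha$ we have $a\le v$. Since $d\ge3$ and $\tau\le1$,
$$a\log(ev/a)\le3a^{2/3}v^{1/3}\le C\alpha^{1/3}\tau^{d/3}r^d\le C\alpha^{1/3}\tau r^d .$$
Fix $\alpha$ so that the right side is at most $\omega\tau r^d/8$. Lemma 15 then gives $\mathbf P(\nu(S)\le a)\le h(r)\exp(-\kappa\omega\tau r^d/8)$. Consequently, for any fixed $t_0\ge1$, the sets of this step with diameter at least $t_0$ contribute at most
$$r^Ch(r)\exp\big(-\kappa\omega t_0r^{d-1}/16\big).\tag{13}$$
Taking $t_0=1$ completes the proof that $\pi(r)\le h(r)e^{-cr^{d-1}}$.

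*Step 5: the second term in the continuum setting.* Here $h(r+\sigma)=h(r)\exp\{-(d\omega\sigma+o(1))r^{d-1}\}$. Take $t_0=1+32d\sigma$. Then (13) and the contributions of Steps 1 and 3 are all $o(h(r+\sigma))$.

There remain the sets $W$ of type (a) with diameter less than $t_0$. These satisfy $\nu(W^r)\le C$. Fix $\delta>0$, and let $\widehat W$ be the union of the cubes of the grid $(\delta/\sqrt d)\mathbb Z^d$ that meet $W$. There are $O(r^d)$ possibilities for $\widehat W$, with an implied constant depending on $\delta$. Since $\mathcal L(\widehat W)>1=\omega\sigma^d$, the Brunn–Minkowski inequality shows that the set $\widehat W^{\,r-\delta}\subset W^r$ has volume at least $\omega(r+\sigma-\delta)^d$. By Lemma 15, it contains at most $C$ heads with probability at most $r^Ch(r+\sigma-\delta)$.

Therefore $\pi(r)\le h(r+\sigma-2\delta)$ for all large $r$. Since $\delta$ was arbitrary, the proof is complete. ∎

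**Open problems.**

(i) What is the best constant $c$ in Theorem 2? Step 5 suggests that it is given by an isoperimetric problem for sets of $\lfloor1/p\rfloor+1$ lattice points.

(ii) In an invariant matching of two independent Poisson processes, a hole in either process can force a long edge. Is the optimal tail asymptotic to $2h(r)$ when $d\ge3$?

(iii) On which Cayley graphs does product measure admit an extra head scheme with tail $h(r)^{1+o(1)}$? See [11] for related bounds in the nonamenable case.
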